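\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Cubics and sums of two squares via chords]
{Cubic polynomials and sums of two squares: a short proof by chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Iyer's theorem that a monic cubic
polynomial, subject to congruence conditions on its coefficients, takes a
value which is a sum of two squares at $\gg X^{1/3-o(1)}$ positive integers
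up to $X$. The proof intersects the surface $y^2+z^2=\bp(x)$ with explicit
lines, and uses only Gaussian integers and the divisor bound. It needs no
assumption on irreducibility or on the sign of the discriminant, and it
applies under weaker congruence conditions.
\end{abstract}

\keywords{Sums of two squares, cubic polynomials, chord construction,
Gaussian integers}
\subjclass[2020]{11D25, 11D45, 11E25}

\maketitle

\tableofcontents

\section{Introduction}
This note concerns integer solutions of $y^2+z^2=\bp(x)$ for a monic cubic
$\bp\in\Z[x]$. Write $B_{\bp}(X)$ for the set of integers $1\le n\le X$ at
which the value $\bp(n)$ is a sum of two squares. Our result is as follows.

\begin{thm}\label{main}
Let $\bp(x)=x^3+a_2x^2+a_1x+a_0\in\Z[x]$, and suppose that neither $\bp(i)$
nor $\bp(1+i)$ is congruent to $2+2i$ modulo $4$ in $\Z[i]$. Then, for every
$\varepsilon>0$ and all sufficiently large $X$,
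\[
\#B_{\bp}(X)\gg_{\bp,\varepsilon}X^{1/3-\varepsilon}.
\]
In particular, this bound holds in each of the following cases:
\begin{enumerate}
\item $a_1a_2-a_0$ is odd;
\item $a_0\equiv2\pmod 4$ and $a_1\equiv a_2\equiv0\pmod 4$.
\end{enumerate}
\end{thm}

The last assertion is read off from
\begin{equation}\label{values}
\begin{aligned}
\bp(i)&=(a_0-a_2)+(a_1-1)i,\\
\bp(1+i)&=(a_0+a_1-2)+(a_1+2a_2+2)i.
\end{aligned}
\end{equation}
If either value is divisible by $2$, then $a_1a_2-a_0$ is even, which deals
with case (1). In case (2) the two values are $2-i$ and $2i$ modulo $4$.

Theorem~\ref{main} contains the main theorem of Iyer \cite[Theorem 1.1]{Iyer}.
He obtained this bound in cases (1) and (2) for irreducible $\bp$ of negative
discriminant, assuming also in case (1) that $a_2^2-a_1$ is even. The example
$x^3-2$ settled a question of Grechuk \cite[p.~406]{Grechuk}. Iyer writes
$n-\theta$ or $2(n-\theta)$ as a sum of two squares in $\Z[\theta]$, where
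$\bp(\theta)=0$. He then bounds how often the same $n$ can occur by studying
ideals and units in the sextic field $\Q(\theta,i)$. We keep his idea of using
integer matrices of determinant one as parameters, with about $T^2$ matrices
producing integers $n$ of size $T^6$. We replace both the construction in
$\Z[\theta]$ and the unit argument.

The closest elementary work is that of Grechuk and Agbanwa \cite{GA}, who use
lines tangent to the surface at a known integer point $x=u$. Their auxiliary
equation says that $\bp'(u)^2+v^2$ is a certain multiple of $4$, so $\bp'(u)$
must be even. This excludes $x^3-2$, because $u^3-2\equiv6\pmod 8$ for even
$u$. Polynomial identities were used earlier by Elkies and Kaplansky to write
every integer as a sum of two squares and a cube; see \cite{JK}. For analytic
results we refer to Friedlander and Iwaniec \cite{FI} on quadratic
polynomials, and to Iwaniec and Munshi \cite{IM} on rational points in the
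cubic case.

Our proof rests on the classical chord construction: a line through two
conjugate points of a cubic surface meets it again in a rational point. We
choose conjugate points over $\Q(i)$ for which the third point is integral.
That point has $x\asymp T^6$, whereas two distinct lines of our family can
meet only where $x\ll T^5$. So different lines give different points.

From now on $\bp$ satisfies the hypothesis of Theorem~\ref{main}, implied
constants may depend on $\bp$, and $T$ is sufficiently large in terms of
$\bp$. The lines are indexed by the set
\[
\cG(T)=\left\{a+bi\in\Z[i]:\
\begin{aligned}
&T<a,b\le 2T,\quad \gcd(a,b)=1,\\
&a+bi\equiv1\pmod 4
\end{aligned}\right\}.
\]

\begin{lem}\label{chord}
For each $\zeta\in\cG(T)$ there are a positive integer $n\asymp T^6$ and
$\eta,\lambda,\mu\in\Z[i]$, with $|\mu|\ll T^4$, such that the fraction
$\tau=\eta/\zeta$ is in lowest terms, $\Im\tau>0$, and
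\begin{equation}\label{identity}
\bp(x)=\frac{|\lambda x+\mu|^2}{|\zeta|^2}+(x-n)|x-\tau|^2
\qquad(x\in\R).
\end{equation}
\end{lem}

Fix one such choice for each $\zeta$.

\begin{lem}\label{distinct}
For each $\zeta\in\cG(T)$ one can choose $w\in\Z[i]$ with $|w|^2=\bp(n)$, in
such a way that the map $\zeta\mapsto(n,w)$ is injective.
\end{lem}

\begin{lem}\label{count}
We have $\#\cG(T)\gg T^2$.
\end{lem}

To deduce Theorem~\ref{main}, let $r(m)$ be the number of $w\in\Z[i]$ with
$|w|^2=m$. Take $T$ to be a small constant multiple of $X^{1/6}$, so that
every $n$ in Lemma~\ref{chord} is at most $X$. Lemmas~\ref{distinct}
and~\ref{count} give
\[
\sum_{n\in B_{\bp}(X)}r(\bp(n))\ge\#\cG(T)\gg X^{1/3}.
\]
For $m\ge1$, the number $r(m)$ is at most four times the number of divisors of
$m$, and hence is $O_\varepsilon(m^{\varepsilon/3})$
\cite[Theorems 278 and 315]{HW}. Each term of the sum is therefore
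$O_\varepsilon(X^\varepsilon)$, and the theorem follows.

\section{Proof of Lemma \ref{chord}}\label{chordsection}
Take $s\in\{0,1\}$ with $s+a_1$ odd. By \eqref{values}, the imaginary part of
$\bp(s+i)$ is even. As the class $2+2i$ is excluded, $\bp(s+i)$ is congruent
to $1$ modulo $2$, or to one of $2,2i$ modulo $4$, or to $0$ modulo $4$. Put
$\kappa=1$, $1+i$ or $2$ respectively. In each case
\begin{equation}\label{kappa}
\bp(s+i)\equiv\kappa^2\pmod{2\kappa}\qquad\text{and}\qquad 2\kappa\mid4.
\end{equation}
Also fix a constant $K$ such that $|\bp(z)|\ge1$ whenever $\Re z\ge K$.

Let $\zeta=a+bi\in\cG(T)$ and $N=|\zeta|^2$. Choose integers $c,d$ with
$ad-bc=1$, and put $\eta=c+di$ and $\tau=\eta/\zeta$. Then $d\equiv1\pmod4$.
Adding $\zeta$ to $\eta$ preserves $ad-bc$, increases $\tau$ by $1$, and
increases $c$ by $1$ modulo $4$. We may therefore arrange that
\[
\eta\equiv s+i\pmod 4\qquad\text{and}\qquad K\le\Re\tau<K+4.
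\]
With $m=ac+bd$ we have
\begin{equation}\label{det}
\eta\bar\zeta=m+i.
\end{equation}
The norm of a common divisor of $\eta$ and $\zeta$ divides $m+i$, so it equals
$1$, and $\eta/\zeta$ is in lowest terms. Moreover $\Im\tau=1/N$. Thus
$|\tau|\ll1$, $|\eta|\ll T$ and $|\bp(\tau)|\asymp1$.

Since $\zeta\equiv1\pmod4$, we have
\[
\zeta^3\bp(\tau)=\eta^3+a_2\eta^2\zeta+a_1\eta\zeta^2+a_0\zeta^3
\equiv\bp(s+i)\pmod4.
\]
Every Gaussian integer is congruent to its conjugate modulo $2$. By this and
\eqref{kappa}, the numbers
\[
\alpha=\zeta^3\bp(\tau)/\kappa\qquad\text{and}\qquad\beta=\bar\kappa\zeta
\]
are Gaussian integers, both congruent to $\kappa$ modulo $2$. Let a bar over a
polynomial denote conjugation of its coefficients, and define
\[
Z(x)=\zeta x-\eta,\qquad
L(x)=\frac{\alpha\overline Z(x)-\beta Z(x)}{2}=\lambda x+\mu.
\]
As $\alpha\equiv\beta$ and $\overline Z\equiv Z$ modulo $2$, the coefficients
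\[
\lambda=(\alpha\bar\zeta-\beta\zeta)/2,\qquad
\mu=(\beta\eta-\alpha\bar\eta)/2
\]
lie in $\Z[i]$. From $|\alpha|\asymp T^3$ and $|\beta|\ll T$ we get
$|\lambda|\asymp T^4$ and $|\mu|\ll T^4$.

Now $Z(\tau)=0$, and $\overline Z(\tau)=2i/\zeta$ by \eqref{det}. Hence
\[
L(\tau)\,\overline L(\tau)
=\frac{i\alpha}{\zeta}\cdot\frac{-i\bar\beta}{\zeta}=N\bp(\tau).
\]
So the cubic $N\bp-L\overline L$, which lies in $\Z[x]$ and has leading
coefficient $N$, vanishes at $\tau$ and $\bar\tau$. Its third root is a real
number $n$, and
\begin{align*}
N\bp(x)-L(x)\overline L(x)&=N(x-n)(x-\tau)(x-\bar\tau)\\
&=(x-n)(Nx^2-2mx+|\eta|^2).
\end{align*}
This gives \eqref{identity}. The coefficients of $x^2$ and $x$ show that $Nn$
and $2mn$ are integers. But $N$ is odd and $N|\eta|^2=m^2+1$, so
$\gcd(N,2m)=1$ and $n$ is an integer. Finally, comparing coefficients of $x^2$
yields
\[
n=|\lambda|^2/N-2\Re\tau-a_2,
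\]
which is positive and of order $T^6$. \qed

\section{Proof of Lemma \ref{distinct}}
Put $\gamma=\lambda n+\mu$. Setting $x=n$ in \eqref{identity} gives
$|\gamma|^2=|\zeta|^2\,\bp(n)$. If $\pi$ is a Gaussian prime dividing $\zeta$,
then $\pi\mid\gamma\bar\gamma$, so $\pi$ or $\bar\pi$ divides $\gamma$. Cancel
that factor from $\gamma$, cancel $\pi$ from $\zeta$, and repeat. We arrive at
$\delta,w\in\Z[i]$ with
\[
\lambda n+\mu=\delta w,\qquad|\delta|=|\zeta|,\qquad|w|^2=\bp(n).
\]

Suppose that $\zeta,\zeta'\in\cG(T)$ give the same pair $(n,w)$, and mark the
quantities attached to $\zeta'$ with a dash. Eliminating $w$ gives
\[
(\delta'\lambda-\delta\lambda')\,n=\delta\mu'-\delta'\mu.
\]
The right side is $O(T^5)$. The left side is either zero or of modulus at
least $n\gg T^6$. Hence both sides vanish, and
\[
(\lambda x+\mu)/\delta=(\lambda'x+\mu')/\delta'
\]
identically. By \eqref{identity}, $|x-\tau|=|x-\tau'|$ for all real $x\ne n$.
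Both $\tau$ and $\tau'$ lie in the upper half-plane, so $\tau=\tau'$. Their
reduced denominators $\zeta$ and $\zeta'$ then agree up to a power of $i$.
Since both lie in the open first quadrant, $\zeta=\zeta'$. \qed

\section{Proof of Lemma \ref{count}}
There are $T^2/16+O(T)$ pairs of integers $T<a,b\le2T$ with $a\equiv1$ and
$b\equiv0$ modulo $4$. A common divisor $g>1$ of such a pair is odd and at
most $2T$, and a given $g$ divides at most $(T/(4g)+1)^2$ of the pairs. Since
$\sum_{g\ge3}g^{-2}<1/2$, we obtain
\[
\#\cG(T)\ge T^2/32-O(T\log T)\gg T^2.
\]
This proves the lemma and completes the proof of Theorem~\ref{main}. \qed

\section{Further Remarks}
Nothing in this section is needed for Theorem~\ref{main}.

By \eqref{values}, our hypothesis admits $56$ of the $64$ classes of
$(a_0,a_1,a_2)$ modulo $4$, while the conditions of \cite{Iyer} admit $17$. We
make no claim about the remaining eight classes.

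To illustrate the algebra of Section~\ref{chordsection}, ignore the size
restrictions and take $\bp(x)=x^3-2$, $\zeta=1+4i$ and $\eta=1+5i$. Then
$\kappa=1+i$, $\alpha=7-13i$ and $\beta=5+3i$, and \eqref{identity} becomes
\[
17(x^3-2)=(19x-24)^2+(32x-38)^2+(x-79)(17x^2-42x+26).
\]
With $\delta=1-4i$ we find $79^3-2=499^2+494^2$.

One might hope to replace the whole argument by a single identity
$\bp(R(t))=S_1(t)^2+S_2(t)^2$, with $R$ integer-valued and $S_1,S_2\in\Q[t]$.
Such an $R$ has even degree, and if the degree is at least four it supplies
only $O(X^{1/4})$ elements of $B_{\bp}(X)$. So $R$ would have to be quadratic.
Iyer \cite[Question 1.2]{Iyer} asks whether a quadratic $R$ exists for every
irreducible monic cubic. The answer is negative.

\begin{prop}
If $R\in\Q[t]$ is quadratic and $R^3-2=S_1^2+S_2^2$ with $S_1,S_2\in\Q[t]$,
then $R(t)\notin\Z$ for every $t\in\Q$.
\end{prop}

\begin{proof}
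After a rational translation, $R(t)=At^2+C$. Leading coefficients show that
$A^3$, and hence $A$, is a sum of two rational squares. Let $\theta=2^{1/3}$
and choose $\rho$ with $R(\rho)=\theta$. Then $\rho$ is a simple root of
$R^3-2$, so $S_1$ and $S_2$ do not both vanish there, and
$i=\pm S_1(\rho)/S_2(\rho)$ lies in $\Q(\theta,\rho)$. As $\rho^2$ belongs to
the real field $\Q(\theta)$, it follows that $\rho=i\xi$ for some
$\xi=u_0+u_1\theta+u_2\theta^2$ with $u_j\in\Q$. Thus $A\xi^2=C-\theta$.

The coefficient of $\theta^2$ gives $u_1^2+2u_0u_2=0$. Hence
$(u_0,u_1,u_2)=k(-2e^2,2ef,f^2)$ with $k\in\Q^\times$ and coprime integers
$e,f$. Put $D=8e^3f-2f^4$. The other two coefficients give $Ak^2D=1$ and
\[
D\,R(t)=(t/k)^2+4e^4+8ef^3.
\]
The integer $D=1/(Ak^2)$ is a sum of two rational squares, so
$D\not\equiv6\pmod8$. Therefore $f$ is even, $e$ is odd and $16\mid D$. If
$t\in\Q$ and $R(t)\in\Z$, then $t/k$ is an integer whose square is $12$ modulo
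$16$, which is impossible.
\end{proof}

\end{document}
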